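# Linear relaying in two-hop interference networks with any number of users

Claude

*Autonomous unpublished manuscript*

**Abstract.** Issa, Fong and Avestimehr proved that the 2×2×2 interference network with constant real gains has 4/3 sum degrees of freedom (DoF) under time-varying amplify-and-forward relaying. We determine this quantity for the K×K×K network for every K. For almost all gains it equals 2 when K = 3 and K(K+1)/(2K+1) when K ≥ 4. We also prove that linear relays with arbitrary block memory achieve at most (K+1)/2. Finally, we show that memory strictly increases the sum-DoF for four users, although it does not for two or three.

## 1. Model and results

### 1.1 Model

We use the model of [1, 2] with $K$ single-antenna nodes in each layer. The gain from source $j$ to relay $r$ is $f_{rj}$, and the gain from relay $r$ to destination $i$ is $h_{ir}$. The real matrices $\mathbf F=(f_{rj})$ and $\mathbf H=(h_{ir})$ are constant and known to all nodes. Relays and destinations see independent standard Gaussian noise.

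Source $i$ has an independent uniform message $W_i$ for destination $i$. Its length-$n$ codewords satisfy $\|X_i\|^2\le nP$, and each relay has expected power at most $P$. As in [1, 2], encoders and decoders are arbitrary. Only the relays are restricted.

Fix $\ell\ge1$ and a finite set $\mathcal A$ of tuples $(A_1,\dots,A_K)$ of real $\ell\times\ell$ matrices, both independent of $n$ and $P$. For each block of $\ell$ slots the code specifies a tuple in $\mathcal A$, and relay $r$ sends $A_r$ times its previously received block. Ignoring the one-block delay, the noiseless output in a block is

$$\bar Y_i=\sum_jG_{ij}X_j,\qquad G_{ij}=\sum_r h_{ir}f_{rj}A_r. \tag{1}$$

Let $C_{\mathcal A}(P)$ be the resulting sum capacity, and consider

$$\limsup_{P\to\infty}\frac{C_{\mathcal A}(P)}{\frac12\log P}.$$

Its supremum over $\mathcal A$ with $\ell=1$ (time-varying amplify-and-forward) is $D_{\rm AF}(K)$. Its supremum over all $\ell$ and $\mathcal A$ is $D_{\rm lin}(K)$. "Almost all" refers to Lebesgue measure on $(\mathbf F,\mathbf H)$.

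### 1.2 Best previous results

The main theorem of [1] is $D_{\rm AF}(2)=4/3$. The journal version [2] proves $D_{\rm lin}(2)=4/3$. It also treats two users with $M$ antennas per node, obtaining $2M-2/3$ for real gains and $2M-1/3$ for complex gains. With unrestricted relays the sum-DoF is $K$, by Gou et al. [3] for $K=2$ and by Shomorony and Avestimehr [4] in general.

For linear relays and general $K$, the conclusion of [2] notes that interference neutralization gives order $\sqrt K$. The following bounds also follow directly from the literature.

- A constant relay vector produces a generic interference channel. Hence $D_{\rm AF}(K)\ge K/2$ by real interference alignment [5].
- Three relays can neutralize the interference between two users [6]. Hence $D_{\rm AF}(3)\ge2$.
- The cut-set bound gives $D_{\rm lin}(K)\le K$. For even $K$, grouping the nodes and applying [2] gives $K-2/3$.

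I know of no better bounds for $K\ge3$.

### 1.3 New results

**Theorem 1.** For almost all gains,

$$D_{\rm AF}(3)=2,\qquad D_{\rm AF}(K)=\frac{K(K+1)}{2K+1}\quad\text{for every }K\ge4.$$

**Theorem 2.** For every $K\ge3$ and almost all gains,

$$D_{\rm lin}(K)\le\frac{K+1}{2}.$$

In particular, $D_{\rm lin}(3)=2$.

**Theorem 3.** For almost all gains, $D_{\rm lin}(4)\ge 16/7>20/9=D_{\rm AF}(4)$.

Together with [1], Theorem 1 settles time-varying amplify-and-forward for every number of users. Theorem 2 shows that linear relays asymptotically lose half of the network's DoF, whatever their block length. The exact value of $D_{\rm lin}(K)$ for $K\ge4$ remains open, but the three theorems confine it to an interval of length at most $3/11$.

Sections 3 and 4 prove Theorem 1 for $K\ge4$. Section 5 proves Theorem 2, which also gives the converse for $K=3$. Section 6 proves Theorem 3.

## 2. Preliminaries

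### 2.1 Zero patterns

When $\ell=1$, a relay vector $a\in\mathbb R^K$ gives the matrix $G=(g_{ij})=\mathbf H\operatorname{diag}(a)\mathbf F$. We say that $G$ has *column type $k$* if its zero entries are exactly the off-diagonal entries of column $k$. *Row type $k$* is defined in the same way.

**Lemma 1.** For almost all gains and every $a\ne0$, the matrix $G$ has at most $K-1$ zero entries. If $K\ge4$, then $G$ has column type, or has row type, or admits a permutation $\pi$ with $\pi(i)\ne i$ and $g_{i\pi(i)}\ne0$ for all $i$.

*Proof.* Take $K$ distinct pairs $(i,j)$. The determinant of the vectors $(h_{ir}f_{rj})_r$ is a nonzero polynomial in the gains: after substituting $h_{ir}=z_r^{Ki}$ and $f_{rj}=z_r^j$, its $K!$ terms are distinct monomials. This proves the first claim.

Suppose there is no such $\pi$. By the Frobenius–König theorem, there are sets $I,J$ with $|I|+|J|=K+1$ such that every off-diagonal entry in $I\times J$ vanishes. With $m=\min(|I|,|J|)$, this gives at least $m(K-m)$ zeros. If $m\ge2$ and $K\ge4$, then $m(K-m)\ge2(K-2)\ge K$, which is impossible. So $m=1$, and $G$ has row or column type. ∎

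For $K=3$, choose $a\ne0$ with $g_{12}=g_{21}=0$. Lemma 1 gives $g_{11}g_{22}\ne0$, so silencing source 3 recovers $D_{\rm AF}(3)\ge2$.

### 2.2 Rounding

In the converse proofs, $P\ge2$ and **all entropies and mutual informations are divided by $L=\frac12\log P$**. We write $u\lesssim v$ for $u\le v+O(n/L)$. Implied constants may depend on the gains and on $\mathcal A$, but not on $n$, $P$ or the code. If $Y_i$ is the actual noisy output, Fano's inequality shows that $\sum_iI(W_i;Y_i)\lesssim dn$ bounds the sum-DoF by $d$.

Let $[V]$ denote the coordinatewise floor of $V$. We use three standard facts about finitely valued vectors with $O(n)$ coordinates.

**(Q1)** If $V$ has $m$ coordinates and always satisfies $\|V\|^2=O(nP)$, then $H([V])\lesssim m$.

This is the Gaussian maximum-entropy bound together with $m\log(n/m)\le O(n)$.

**(Q2)** If $V$ is within $O(1)$ of a function of $T$ in every coordinate, then $H([V]\mid T)\lesssim0$.

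Indeed, given $T$, each coordinate of $[V]$ has boundedly many values. In particular, fixed blockwise changes of basis affect rounded entropies only by $O(n/L)$.

**(Q3)** If $T$ is a function of the messages and $\bar Y_i$ is coordinatewise within $O(1)$ of a function of $T$, then $I(W_i;Y_i)\lesssim I(W_i;T)$.

To see this, reveal $T$ and the relay noises to the destination. What remains is a bounded signal in independent unit Gaussian noise, which carries $O(n)$ bits.

## 3. Achieving $K(K+1)/(2K+1)$

The scheme combines monomial interference alignment [5, 7] with a final slot that resolves earlier interference, as in [1, 8].

We use the following consequence of the Kleinbock–Margulis theorem [9, Theorem A].

> **(KM)** For almost every $z\in\mathbb R^e$ and every set of $\mu$ distinct monomials that includes $1$, there is $\kappa>0$ with the following property. For every $Q\ge1$, every nonzero integer combination of these monomials with coefficients in $[-Q,Q]$ has absolute value at least $\kappa Q^{-\mu}$ at $z$.

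**Relay states.** Put $G^0=\mathbf H\mathbf F$. For $1\le k\le K$, let $G^k$ be the matrix produced by $a_r=(\mathbf H^{-1})_{rk}/f_{rk}$. Its $k$th column is the $k$th unit vector.

For almost every fixed choice of $\mathbf H$ and of column $k$ of $\mathbf F$, the other columns of $G^k$ are an invertible linear image of the other columns of $\mathbf F$. By Fubini's theorem, for almost all gains (KM) applies to the entries of $G^k$ outside column $k$. In the same way it applies to all the entries of $G^0$.

To meet the relay power constraint, multiply all relay vectors by a small constant and let the destinations divide it out. The effective noise variance stays bounded as $P\to\infty$.

**Symbols.** Fix $N$, let $Q$ be a large integer, and put

$$d=(K-1)^2,\qquad M=(N+1)^d,\qquad \gamma=Q^{2M+1}.$$

For each $k\ne j$ and $s\in\{1,2\}$, source $j$ chooses a polynomial $p_j^{k,s}$ in the $d$ variables $\{z_{uv}:u\ne v,\ v\ne k\}$. It has degree less than $N$ in each variable and integer coefficients in $[-Q,Q]$. Source $j$ also chooses integers $v_j^1,v_j^2\in[-Q^{2M},Q^{2M}]$.

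Define the interference polynomials

$$\Phi_i^{k,s}=\sum_{j\notin\{i,k\}}z_{ij}\,p_j^{k,s}.$$

They use only the $M$ monomials of degree at most $N$ in each variable, and their coefficients lie in $[-KQ,KQ]$.

**Transmission.** A frame consists of $2K+1$ slots.

- In slot $(k,s)$ the state is $G^k$. Source $k$ sends $Qv_k^s$, and each source $j\ne k$ sends $\gamma p_j^{k,s}(G^k)$.
- In the last slot the state is $G^0$. With $\xi=g^0_{11}$, source $j$ sends
$$\gamma\sum_{k\ne j}\big(p_j^{k,1}(G^0)+\xi\,p_j^{k,2}(G^0)\big).$$

**Decoding at destination $i$.**

1. For $k\ne i$, the noiseless output in slot $(k,s)$ is
$$\gamma\big(g_{ii}^kp_i^{k,s}(G^k)+\Phi_i^{k,s}(G^k)\big).$$
The entry $g_{ii}^k$ lies outside column $k$ and is not an argument of these polynomials. So this is $\gamma$ times an integer combination of at most $2M$ distinct monomials. By (KM), distinct pairs $(p_i^{k,s},\Phi_i^{k,s})$ give outputs separated by $\Omega(\gamma Q^{-2M})=\Omega(Q)$. The destination decodes both polynomials.

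2. The destination now subtracts from the last slot every term with $k\ne i$. This leaves
$$\gamma\big(\Phi_i^{i,1}(G^0)+\xi\,\Phi_i^{i,2}(G^0)\big).$$
The separation is again $\Omega(Q)$, so it decodes $\Phi_i^{i,1}$ and $\Phi_i^{i,2}$.

3. The noiseless output in slot $(i,s)$ is $Qv_i^s+\gamma\Phi_i^{i,s}(G^i)$. Subtracting the second term yields $v_i^s$.

The frame error probability therefore tends to zero as $Q\to\infty$.

**Rate.** All transmitted amplitudes are $O(Q^{2M+2})$, so we may choose $Q$ with $\frac12\log P=(2M+2)\log Q+O(1)$. Use independent uniform symbols and random outer codes across frames. By Fano's inequality, each user can reliably send

$$\big(2(K-1)N^d+4M-o(1)\big)\log Q$$

bits per frame. Hence

$$D_{\rm AF}(K)\ge\frac{K}{2K+1}\cdot\frac{2(K-1)N^d+4M}{2M+2}.$$

The right side tends to $K(K+1)/(2K+1)$ as $N\to\infty$.

## 4. The matching converse for $K\ge4$

### 4.1 A deterministic channel

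Fix a code with $\ell=1$. Discard the slots whose relay vector is zero, and let $\nu\le n$ slots remain. Choose a constant $\lambda\ge1$ such that $|\lambda g|\ge1$ for every nonzero end-to-end gain $g$ arising from $\mathcal A$. Put $x_j=[X_j]$ and

$$s_i(t)=\sum_{j\ne i}\lfloor\lambda g_{ij}(t)x_j(t)\rfloor,\qquad y_i(t)=\lfloor\lambda g_{ii}(t)x_i(t)\rfloor+s_i(t).$$

Each map $x\mapsto\lfloor\lambda gx\rfloor$ with $g\ne0$ is injective on the integers. By (Q3), it suffices to bound

$$\mathcal I:=\sum_iI(x_i;y_i)=\sum_iH(y_i)-J,\qquad J:=\sum_iH(s_i).$$

Let $\mathcal C_k$ and $\mathcal R_k$ be the sets of slots of column type $k$ and row type $k$. These $2K$ sets are disjoint. Put $\mathcal C=\bigcup_k\mathcal C_k$ and $\mathcal R=\bigcup_k\mathcal R_k$, and let $\mathcal O$ be the set of remaining slots.

Let $u_j$ be $x_j$ with its entries in $\mathcal C_j$ replaced by zero. The $u_j$ are independent, and $s_i$ is a function of $(u_j)_{j\ne i}$. For a set of slots $T$, write $u_j(T)$ for the restriction to $T$, and $u(T)=(u_j(T))_j$. Define

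$$S=\sum_jH(u_j),\qquad \alpha_{ik}=H(s_i(\mathcal C_k)),\qquad \beta_{ik}=H\big(u_i(\mathcal R_k)\mid u_i(\mathcal R_k^c)\big),$$

$$\alpha=\sum_{i\ne k}\alpha_{ik},\qquad \beta=\sum_{i\ne k}\beta_{ik},\qquad \Delta=\frac{\alpha-\beta}{K-1},$$

where the last two sums run over ordered pairs.

**Lemma 2.** $J\ge S+\Delta$.

*Proof.* The chain rule and further conditioning give

$$H(s_i)\ge H(s_i(\mathcal C))+H(s_i(\mathcal O)\mid u(\mathcal C))+H(s_i(\mathcal R)\mid u(\mathcal C\cup\mathcal O)).$$

We bound the three terms in turn.

For $k\ne i$, the variable $s_i(\mathcal C_k)$ is a function of $(u_j)_{j\ne k}$. Given those inputs, $s_i(\mathcal C)$ determines $u_k(\mathcal C)$. Thus $H(s_i(\mathcal C))\ge\alpha_{ik}+H(u_k(\mathcal C))$. Averaging over $k\ne i$ and summing over $i$,

$$\sum_iH(s_i(\mathcal C))\ge\frac{\alpha}{K-1}+\sum_jH(u_j(\mathcal C)).$$

For $t\in\mathcal O$, let $\pi_t$ be the permutation from Lemma 1, and let $T_t$ consist of $\mathcal C$ and the slots of $\mathcal O$ before $t$. With $j=\pi_t(i)$, conditioning on all inputs except $u_j$ gives $H(s_i(t)\mid u(T_t))\ge H(u_j(t)\mid u_j(T_t))$. Summing over $i$ and $t$,

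$$\sum_iH(s_i(\mathcal O)\mid u(\mathcal C))\ge\sum_jH(u_j(\mathcal O)\mid u_j(\mathcal C)).$$

Finally, for $j\ne i$ the gain $g_{ij}$ is nonzero throughout $\mathcal R\setminus\mathcal R_i$. Hence

$$\begin{aligned}H(s_i(\mathcal R)\mid u(\mathcal C\cup\mathcal O))&\ge H(u_j(\mathcal R\setminus\mathcal R_i)\mid u_j(\mathcal C\cup\mathcal O))\\&=H(u_j(\mathcal R)\mid u_j(\mathcal C\cup\mathcal O))-\beta_{ji}.\end{aligned}$$

Average over $j\ne i$, sum over $i$, and add the three bounds. ∎

### 4.2 Three inequalities

**First inequality.** By (Q1), $\mathcal I\lesssim K\nu-J$ and $\mathcal I\le\sum_iH(x_i)\lesssim S+|\mathcal C|$. Adding these and using Lemma 2,

$$2\mathcal I\lesssim K\nu+|\mathcal C|-\Delta. \tag{2}$$

**Second inequality.** Fix $k$, and fix a permutation $\sigma$ of $\{1,\dots,K\}\setminus\{k\}$ without fixed points. Put $V=u(\mathcal R_k^c)$. For $i\ne k$,

$$I(x_i;y_i)\le I(x_i;y_i,V)=H(u_i)-\beta_{ik}+H(y_i\mid V)-H(s_i\mid V).$$

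The variable $V$ determines $y_i$ outside $\mathcal C_i\cup\mathcal R_k$, so $H(y_i\mid V)\lesssim|\mathcal C_i|+|\mathcal R_k|$. Also $H(s_i\mid V)\ge\beta_{\sigma(i)k}$, because $g_{i\sigma(i)}\ne0$ on $\mathcal R_k$. For user $k$, use $I(x_k;y_k)\lesssim H(u_k)+|\mathcal C_k|$. Summing over users and then over $k$,

$$K\mathcal I\lesssim K(S+|\mathcal C|)+(K-1)|\mathcal R|-2\beta. \tag{3}$$

Next, for $i\ne k$ we have $H(u_i(\mathcal C_k))\le\alpha_{\sigma(i)k}$, because $g_{\sigma(i)i}\ne0$ on $\mathcal C_k$. Since $u_i(\mathcal C_k)$ and $s_i(\mathcal C_k)$ determine $y_i(\mathcal C_k)$,

$$H(y_i)\lesssim\nu-|\mathcal C_k|+\alpha_{\sigma(i)k}+\alpha_{ik}.$$

For user $k$, use $H(y_k)\lesssim\nu$. Summing as before,

$$K\mathcal I\lesssim K^2\nu-(K-1)|\mathcal C|+2\alpha-KJ. \tag{4}$$

Adding (3) and (4) and using Lemma 2,

$$2K\mathcal I\lesssim K^2\nu+|\mathcal C|+(K-1)|\mathcal R|+(K-2)\Delta. \tag{5}$$

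**Third inequality.** Let $E_i=\mathcal R_i\cup(\mathcal C\setminus\mathcal C_i)$. Since $s_i=0$ on $\mathcal R_i$,

$$H(y_i)\lesssim\nu-|E_i|+H(u_i(E_i))+\sum_{k:k\ne i}\alpha_{ik}.$$

The set $E_i$ is disjoint from every $\mathcal R_k$ with $k\ne i$. The chain rule therefore gives $H(u_i(E_i))\le H(u_i)-\sum_{k:k\ne i}\beta_{ik}$. Summing over $i$ and using Lemma 2,

$$\mathcal I\lesssim K\nu-|\mathcal R|-(K-1)|\mathcal C|+(K-2)\Delta. \tag{6}$$

**Conclusion.** Add (2), (5) and (6) with weights $K(K-2)$, $1$ and $K-1$. The coefficients of $|\mathcal C|$, $|\mathcal R|$ and $\Delta$ all vanish, leaving

$$(K-1)(2K+1)\,\mathcal I\lesssim K(K^2-1)\,\nu.$$

Since $\nu\le n$, this proves Theorem 1 for $K\ge4$. ∎

## 5. Relays with memory: proof of Theorem 2

With matrices at the relays there is no finite list of zero patterns. We replace Lemma 1 by a subspace inequality valid in every dimension, and then transfer that inequality to entropies.

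### 5.1 Semistable relay tuples

For a tuple $A$ of maps $A_r:\mathbb C^p\to\mathbb C^q$, write $A(U)=\sum_rA_rU$ and call $\rho=q/p$ its *slope*. For $p,q\ge1$, call $A$ *semistable* if $\dim A(U)\ge\rho\dim U$ for every subspace $U$. Call it *balanced* if

$$\sum_rA_rA_r^*=I_q,\qquad \sum_rA_r^*A_r=\rho I_p.$$

The next two lemmas are standard. They are the Harder–Narasimhan filtration and operator scaling (see King [10] and Gurvits [11] for the latter). We include proofs.

**Lemma 3.** After real changes of basis in its input and output spaces, any real tuple is simultaneously block upper triangular, with diagonal blocks of strictly increasing slopes in $[0,\infty]$. Every diagonal block with $p,q\ge1$ is semistable.

*Proof.* If the input space is zero, any remaining output space forms a block of slope $\infty$. Otherwise, let $\rho$ be the minimum of $\dim A(U)/\dim U$ over nonzero complex subspaces. The function $\dim A(U)-\rho\dim U$ is nonnegative and submodular, so its zeros are closed under sums. Its unique largest zero $U$ is invariant under conjugation, so $U$ and $A(U)$ have real bases.

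Take $U\to A(U)$ as the first block. It is semistable if $\rho>0$. By maximality of $U$, all ratios in the quotient exceed $\rho$. Repeat on the quotient. ∎

**Lemma 4.** If $A$ is semistable, then the closure of $\{(SA_rT)_r:S,T\text{ invertible}\}$ contains a balanced tuple.

*Proof.* We induct on $p$. Suppose $\dim A(U)=\rho\dim U$ for some proper nonzero $U$. In bases adapted to $U$ and $A(U)$, the tuple is block triangular with two semistable diagonal blocks of slope $\rho$. Rescaling sends the off-diagonal block to zero, and induction applies to the diagonal blocks.

Otherwise $\dim A(U)\ge\rho\dim U+1/p$ for every proper nonzero $U$. For positive definite $X$ with $\det X=1$, put $Y=\sum_rA_rXA_r^*$. Let $X$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_p$ and orthonormal eigenvectors $v_k$. By Cauchy–Binet,

$$\det Y=\sum_E\big|\det(A_rv_k)_{(r,k)\in E}\big|^2\prod_{(r,k)\in E}\lambda_k,$$

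where $E$ runs over sets of $q$ pairs.

Call $E$ good if, for each $1\le k<p$, at least $\rho k+1/p$ of its pairs have second index at most $k$. Extending bases along the spaces $A(\operatorname{span}(v_1,\dots,v_k))$ gives a good $E$ with nonzero determinant. By compactness of the unitary group, the squared good determinants sum to at least some $\kappa>0$ independent of $X$. For good $E$, the product of eigenvalues is at least

$$\lambda_p^q\prod_{k<p}(\lambda_k/\lambda_{k+1})^{\rho k+1/p}=(\lambda_1/\lambda_p)^{1/p}.$$

Thus $\det Y\ge\kappa(\lambda_1/\lambda_p)^{1/p}$, and $\det Y$ attains a positive minimum. At the minimum, $\sum_rA_r^*Y^{-1}A_r=\mu X^{-1}$ for a Lagrange multiplier $\mu$. Multiplying by $X$ and taking traces gives $\mu=\rho$. Hence $(Y^{-1/2}A_rX^{1/2})_r$ is balanced. ∎

### 5.2 The subspace inequality

A complex Hadamard matrix has entries of modulus one and orthogonal columns.

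**Lemma 5.** For each $K\ge3$ there are complex Hadamard matrices $M,N$ of order $K$ whose entrywise product is also a complex Hadamard matrix.

*Proof.* If $K\ge3$ is a prime power, take a nontrivial additive character $\chi$ of $\mathbb F_K$ and an element $\theta\notin\{0,-1\}$. Set $M_{ir}=\chi(ir)$ and $N_{ir}=\chi(\theta ir)$.

If $K=2p$ with $p$ an odd prime, Butson [12] constructed a complex Hadamard matrix $M$ of order $2p$ whose entries are $p$th roots of unity. Take $N=M$. The entrywise square is the image of $M$ under the automorphism $\zeta_p\mapsto\zeta_p^2$. This automorphism commutes with complex conjugation, so it preserves orthogonality.

The property is preserved by Kronecker products, and every $K\ge3$ is a product of orders of these two kinds. ∎

**Proposition 6.** Let $K\ge3$. For almost all real gains, the following holds for all $p,q\ge1$ and every semistable tuple $A$. If $G_{ij}$ is given by (1), and subspaces $U_j\subseteq\mathbb C^p$, $V_i\subseteq\mathbb C^q$ satisfy $G_{ij}U_j\subseteq V_i$ whenever $i\ne j$, then

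$$\rho\sum_j\dim U_j\le\sum_i\dim V_i+q. \tag{7}$$

*Proof.* First take the complex channel $h_{ir}=M_{ir}$, $f_{rj}=N_{jr}$ from Lemma 5, and let $A$ be balanced. Orthogonality of the columns of the three Hadamard matrices gives

$$\sum_jG_{ij}G_{ij}^*=KI_q,\qquad \sum_iG_{ij}^*G_{ij}=K\rho I_p,\qquad \sum_i\|G_{ii}\|^2=Kq,$$

where $\|\cdot\|$ is the Frobenius norm. Let $P_j$ and $Q_i$ be the orthogonal projections onto $U_j$ and $V_i$. Since $G_{ij}P_j=Q_iG_{ij}P_j$ for $i\ne j$,

$$K\rho\sum_j\dim U_j=\sum_{i,j}\|G_{ij}P_j\|^2\le\sum_i\|G_{ii}\|^2+\sum_{i,j}\|Q_iG_{ij}\|^2=Kq+K\sum_i\dim V_i.$$

This proves (7) in this special case.

Now fix $p,q$ and a list of subspace dimensions that violates (7). Let $\Omega\subseteq\mathbb C^{2K^2}$ be the set of complex channels admitting a semistable tuple and subspaces of those dimensions with $G_{ij}U_j\subseteq V_i$ for $i\ne j$. This set is defined by quantified rank conditions, so it is constructible by Chevalley's theorem.

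Suppose $\Omega$ is Zariski dense. Then it contains a nonempty Zariski-open set, so some sequence in $\Omega$ converges in the Euclidean topology to the Hadamard channel. By Lemma 4, we can change bases so that the tuple attached to the $m$th channel is within $1/m$ of a balanced tuple. The set of balanced tuples and the Grassmannians are compact. A subsequence therefore converges to a violation of (7) with a balanced tuple on the Hadamard channel, a contradiction.

So $\Omega$ lies in the zero set of a nonzero polynomial, and its real points have measure zero. There are only countably many choices of dimensions. ∎

### 5.3 From subspaces to entropies

The next lemma is a power-constrained variant of the finiteness criterion of Anantharam, Jog and Nair [13]. Its proof uses the critical-subspace induction of Bennett, Carbery, Christ and Tao [14].

Fix finitely many linear maps $B_{ij}:E_j\to F_i$ between finite-dimensional real spaces. A *subsystem* is a family of subspaces $U_j\subseteq E_j$, $V_i\subseteq F_i$ with $B_{ij}U_j\subseteq V_i$ for all $i,j$.

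**Lemma 7.** Suppose $\alpha_j,\beta_i\ge0$, and every subsystem satisfies

$$\sum_j\alpha_j\dim U_j-\sum_i\beta_i\dim V_i\le\delta. \tag{8}$$

Let $m\le n$, and let $X_j\in E_j^m$ be independent and finitely valued, always satisfying $\|X_j\|^2=O(nP)$. Put $S_i=\sum_jB_{ij}X_j$, with the maps applied blockwise. Then

$$\sum_j\alpha_jH([X_j])-\sum_i\beta_iH([S_i])\lesssim\delta m.$$

The same bound holds conditionally on any variable given which the $X_j$ are independent.

*Proof.* The conditional version follows by averaging, since the constants do not depend on the distributions.

We induct on the total dimension. Omit zero spaces, and let $d$ spaces remain. There are finitely many dimension vectors, so the admissible $(\alpha,\beta,\delta)$ form a polyhedral cone. It lies in the nonnegative orthant of $\mathbb R^{d+1}$, since the zero subsystem gives $\delta\ge0$. It suffices to treat its extreme rays. On such a ray, $d$ independent constraints are tight among (8) and the conditions $\alpha_j,\beta_i\ge0$.

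*Case 1: some weight is zero.* If $\beta_i=0$, delete $F_i$. If $\alpha_j=0$, condition on $X_j$, subtract its contribution using (Q2), and delete $E_j$. Hypothesis (8) is inherited, so induction applies.

*Case 2: a proper nonzero subsystem attains equality in (8).* That subsystem satisfies the hypothesis with constant $\delta$, and the quotient satisfies it with constant $0$. In adapted bases write $X_j=(X_j',X_j'')$, with double primes for quotient coordinates. Let $S_i'$ be the output of the subsystem on input $X'$, and $S_i''$ the output of the quotient on input $X''$. Then

$$S_i=(S_i'+\text{a linear function of }X'',\ S_i'').$$

By the chain rule, independence and (Q2),

$$H([X_j])=H([X_j''])+H([X_j']\mid[X'']),$$
$$H([S_i])\gtrsim H([S_i''])+H([S_i']\mid[X'']).$$

Apply induction to the quotient, apply it conditionally on $[X'']$ to the subsystem, and add.

*Case 3: neither of the above.* Only the constraints from the zero subsystem and the whole system can be tight, so $d\le2$. If $d=1$, the claim follows from (Q1) or from nonnegativity of entropy.

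If $d=2$, both constraints are tight. So $\delta=0$, and there is one input space and one output space, joined by a map $B$. The subsystem $(\ker B,0)$ shows that $B$ is injective. The subsystem $(E,BE)$ then gives $\alpha\le\beta$. Finally, $H([X])\lesssim H([BX])$ by (Q2). ∎

### 5.4 Completing the proof

Apply Lemma 3 to every tuple in $\mathcal A$, and use the resulting bases at all sources and destinations. Number all the diagonal blocks, from all the tuples, as $a=1,\dots,s$ in nondecreasing order of slope. Let block $a$ have size $q_a\times p_a$, and let the code use its tuple $m_a$ times. Then

$$\sum_am_ap_a=\sum_am_aq_a=n.$$

Write $S_i=\sum_{j\ne i}G_{ij}X_j$. A superscript $a$ collects the coordinates belonging to block $a$ over the whole code. By triangularity, output coordinates with index $a$ depend only on input coordinates with indices at least $a$. Define

$$e_a=\sum_jH([X_j^a]\mid[X_j^{>a}]),\qquad J_a=\sum_iH([S_i^a]\mid[X^{>a}]).$$

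Given $[X^{>a}]$, the inputs are independent, and (Q2) lets us remove the contribution of $X^{>a}$ to $S_i^a$. Apply Lemma 7 to the cross links of block $a$, with $B_{ii}=0$, $\alpha_j=q_a/p_a$, $\beta_i=1$ and $\delta=q_a$. Proposition 6 supplies the hypothesis. We obtain

$$q_ae_a-p_aJ_a\lesssim m_ap_aq_a. \tag{9}$$

This also holds trivially if $p_a=0$ or $q_a=0$.

Fix $k\in\{0,\dots,s\}$ and put $V=[X^{>k}]$. By (Q3),

$$I(W_i;Y_i)\lesssim H([X_i^{>k}])+H([\bar Y_i]\mid V)-H([\bar Y_i]\mid W_i,V).$$

Triangularity, (Q1) and (Q2) give $H([\bar Y_i]\mid V)\lesssim\sum_{a\le k}m_aq_a$. Independence, (Q2) and the chain rule in decreasing order of $a$ give

$$H([\bar Y_i]\mid W_i,V)\gtrsim H([S_i]\mid V)\gtrsim\sum_{a\le k}H([S_i^a]\mid[X^{>a}]).$$

Therefore

$$\sum_iI(W_i;Y_i)\lesssim\sum_{a>k}e_a+\sum_{a\le k}(Km_aq_a-J_a). \tag{10}$$

The numbers $\theta_a=p_a/(p_a+q_a)$ are nonincreasing. Put $\theta_0=1$ and $\theta_{s+1}=0$, and average (10) over $k$ with weights $\theta_k-\theta_{k+1}$. Using (9) and $pq/(p+q)\le(p+q)/4$,

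$$\begin{aligned}\sum_iI(W_i;Y_i)&\lesssim\sum_a\frac{q_ae_a-p_aJ_a+Km_ap_aq_a}{p_a+q_a}\\&\lesssim(K+1)\sum_a\frac{m_ap_aq_a}{p_a+q_a}\le\frac{K+1}{2}\,n.\end{aligned}$$

The exceptional set in Proposition 6 does not depend on $\ell$ or $\mathcal A$. This proves Theorem 2 and completes the proof of Theorem 1. ∎

## 6. Memory helps for four users: proof of Theorem 3

We construct matrices $A_r\in\mathbb C^{4\times3}$, $D_i\in\mathbb C^{2\times4}$ and $B_j\in\mathbb C^{3\times2}$ such that

$$D_iG_{ij}B_j=\delta_{ij}I_2. \tag{11}$$

We do this first for one explicit channel and then perturb. All indices are taken modulo 4.

Identify $\mathbb C^3$ with the sum-zero subspace of $\mathbb C^4$. Its coordinate functionals $\phi_0,\dots,\phi_3$ satisfy the single relation $\sum_k\phi_k=0$. For a parameter $x\ne0$, define the row vectors

$$w_0=(1,0),\quad w_1=(1,x),\quad w_2=(0,1),\quad w_3=(x,1).$$

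Consecutive pairs are bases. With $y=x-1/x$, we have $w_i=a_iw_{i+1}+b_iw_{i+2}$, where

$$(a_i,b_i)=(1,-x)\ \text{ for even }i,\qquad (a_i,b_i)=(y,1/x)\ \text{ for odd }i.$$

For $2\times3$ relay matrices $A_r$, consider the system

$$w_iG_{ij}=0\ \text{ on }\ker\phi_{j+1}\qquad(i\ne j). \tag{12}$$

It consists of 24 homogeneous linear equations in 24 unknowns. We will obtain (11) by stacking two of its solutions.

**Solving (12) on one channel.** Take $h_{ir}=1-\delta_{ir}$ and $f_{rj}=1-\delta_{r,j+1}$. Put $T=\sum_rA_r$ and $k=j+1$. Then $G_{ij}=T-A_i$ if $k=i$, and $G_{ij}=T-A_i-A_k$ otherwise. So (12) says that there are scalars $c_i$ with

$$w_i(T-A_i)=c_i\phi_i,\qquad w_iA_k\equiv c_i\phi_i\pmod{\phi_k}\quad(i=k+1,k+2). \tag{13}$$

Let $(e_k,e_k')$ be the basis dual to $(w_{k+1},w_{k+2})$. The congruences in (13) mean that

$$A_k=z_k\phi_k+c_{k+1}e_k\phi_{k+1}+c_{k+2}e_k'\phi_{k+2}$$

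for some $z_k\in\mathbb C^2$. Then $T=\sum_kt_k\phi_k$ with $t_k=z_k+c_k(e_{k-1}+e'_{k-2})$, and we may use $(c,t)$ as free parameters. The first equation in (13) becomes

$$c_i\phi_i+(w_it_{i+1}-a_ic_{i+1})\phi_{i+1}+(w_it_{i+2}-b_ic_{i+2})\phi_{i+2}+(w_it_{i+3})\phi_{i+3}=0.$$

This holds exactly when all four coefficients equal $c_i$. These conditions give three equations for each $t_k\in\mathbb C^2$. They determine $t$ uniquely, and they are consistent exactly when

$$c_i=a_i(c_{i+1}+b_{i+1}c_{i+3})+b_i(c_{i+2}+a_{i+2}c_{i+3})\quad\text{for all }i.$$

This last system is invariant under $i\mapsto i+2$. On the subspace $c_{i+2}=\varepsilon c_i$, where $\varepsilon=\pm1$, it reads

$$(1+\varepsilon x)c_0=(1-\varepsilon y)c_1,\qquad (1-\varepsilon/x)c_1=\varepsilon y(1-\varepsilon y)c_0.$$

The determinant of this pair is $y^2(2-\varepsilon y)$. Hence (12) has only the zero solution when $y\notin\{0,2,-2\}$. At each of the two values $x_\pm=1\pm\sqrt2$, we have $y=2$ and the solution space is a line, given by

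$$c_0=c_2=1,\qquad c_1=c_3=-(1+x).$$

**The direct links.** On $\ker\phi_{i+1}$ we have $w_iG_{ii}=c_i\phi_i-w_iA_{i+1}$. For even $i$, $w_i=(w_{i+3}-w_{i+2})/x$. For odd $i$ and $y=2$, $w_i=xw_{i+2}-2xw_{i+3}$. Using (13) and $x^2=2x+1$, we get on $\ker\phi_{i+1}$

$$w_iG_{ii}=\begin{cases}(1-1/x)\phi_i+\phi_{i+3},& i\text{ even},\\(1+x)(\phi_{i+2}-x\phi_i),& i\text{ odd}.\end{cases}$$

For every $i$, the two functionals obtained from $x_+$ and $x_-$ are linearly independent.

Stack the two solutions to form $4\times3$ relay matrices. Let the columns of $B_j$ be a basis of $\ker\phi_{j+1}$, and let $D_i$ apply $w_i(x_+)$ and $w_i(x_-)$ to the two halves of the output. All cross links vanish and all direct links are invertible. Normalizing $D_i$ gives (11).

**Almost all channels.** The determinant of (12) is a polynomial in $x$ and the gains. On the explicit channel it is not identically zero in $x$, and it vanishes at $x_\pm$.

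Take any sequence of complex channels tending to the explicit one. By Hurwitz's theorem, their determinants have roots tending to $x_+$ and to $x_-$. Along a subsequence, corresponding unit-norm solutions tend to nonzero multiples of the solutions above. Independence of the direct functionals is an open condition. Hence (11) is solvable on a complex neighbourhood of the explicit channel.

The set of channels on which (11) is solvable is constructible. Since it has nonempty interior, it contains a nonempty Zariski-open set, and hence almost every real channel.

**The scheme.** Apply this result also to the reciprocal channel $h'_{ir}=f_{ri}$, $f'_{rj}=h_{jr}$, and transpose. This gives a solution on the original channel with $3\times4$ relay matrices. The direct sum of the two solutions has $7\times7$ complex relay matrices and gives each user four interference-free complex streams.

Since the gains are real, each complex coordinate can be carried by two real slots. We obtain $\ell=14$ with eight interference-free real streams per user. Constant rescaling meets the power constraints, so

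$$D_{\rm lin}(4)\ge\frac{4\cdot 8}{14}=\frac{16}{7}.\qquad∎$$
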